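\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\DeclareMathOperator{\Res}{Res}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\allowdisplaybreaks

\title{Elliptic Sylvester Determinants as Products over Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the Sylvester determinant of a rigid elliptic difference operator and an arbitrary second operator orthogonal to it. The value is an explicit product of theta functions indexed by real roots of the Kac--Moody root system $E_{N+1}$. Neither the orders nor the number of parameters is bounded. The elliptic Sylvesteresque determinant of Bhatnagar and Krattenthaler is a case in which only three roots occur. Conversely, we show that the formula evaluates every elliptic Sylvester determinant with generic singularities whose only zeros are those forced by the singularities. We also prove a transformation formula that contains the one of Bhatnagar and Krattenthaler. No multiple series are used in the proofs.
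\end{abstract}

\maketitle

\section{Introduction}

Two polynomials share a root exactly when their Sylvester determinant vanishes, and this is why that determinant factors. Extending a formula that Feng, Krattenthaler and Xu \cite{FKX} needed in approximation theory, Bhatnagar and Krattenthaler \cite{BK} found a matrix of the same shape, with elliptic hypergeometric entries, whose determinant also factors completely. Its rows are not translates of one another. They point out that the argument by roots is not available, and their proof goes through a $C_n$ elliptic summation theorem. One would like to know why this determinant factors, and which others do. The purpose of this paper is to answer both questions. There is a formula in terms of roots after all, but they are the roots of a root system.

Let us look at an example. Let $T$ be the shift $z\mapsto z+h$. For two difference operators
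\[
L=\sum_{k=0}^m c_k(z)T^k,\qquad M=\sum_{k=0}^{m'}d_k(z)T^k,
\]
the \emph{Sylvester determinant} $\Res(L,M)$ has as its rows the coefficients of $1,T,\dots,T^{m+m'-1}$ in
\[
L,\ TL,\ \dots,\ T^{m'-1}L,\ M,\ TM,\ \dots,\ T^{m-1}M .
\]
Let $[z]$ be the odd Jacobi theta function, and put $t=u+2v-x_1-x_2-x_3-x_4$. Among the elliptic difference operators defined in Section~\ref{sec2}, there is a second-order hypergeometric operator $L$ with
\[
c_0(z)=\frac{[z+x_1]\cdots[z+x_4][z+x_5][z+t-x_5-h]}{[2z+u][2z+u+h]} .
\]
Let $M$ be obtained by replacing $x_5$ by $x_6$. Then
\begin{multline}\label{example}
\det\begin{pmatrix}
c_0(z)&c_1(z)&c_2(z)&0\\
0&c_0(z+h)&c_1(z+h)&c_2(z+h)\\
d_0(z)&d_1(z)&d_2(z)&0\\
0&d_0(z+h)&d_1(z+h)&d_2(z+h)
\end{pmatrix}
=\frac{\prod_{i=1}^4[z+x_i][z+u-x_i+2h]}{\prod_{j\in\{0,1,3,4\}}[2z+u+jh]}\\
\times[x_5-x_6]^2[t-x_5-x_6-h]^2[t-v-h][v-u-h]\prod_{1\le i<j\le4}[v-x_i-x_j-h].
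\end{multline}
Up to shifts by $h$, the ten linear forms in the last line are roots of $E_7$.

Our main result (Theorem~\ref{main}, proved in Section~\ref{sec4}) is a formula of this kind for every \emph{rigid} operator $L$ and every operator $M$ orthogonal to it. A rigid operator is determined by its singularities, and orthogonality is an explicit bilinear condition on orders and multiplicities. The basic rigid operators are indexed by an orbit of the Weyl group of $E_{N+1}$, which is infinite for $N\ge8$. In general their coefficients are iterated elliptic hypergeometric sums rather than single terms.

In Section~\ref{sec5} we prove a converse. After removal of the factors forced by the singularities, any elliptic Sylvester determinant becomes a theta function of $z$. If this function has no zeros, then it is given by our formula. Section~\ref{sec6} contains a transformation formula that does not require orthogonality, and in Section~\ref{sec7} we recover both theorems of \cite{BK}.

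The operators that we use belong to Rains' theory of noncommutative rational surfaces \cite{Rains}, which builds on Sklyanin's algebra \cite{Sk}. Their Weyl group symmetry is due to Rains. We prove it again in Section~\ref{sec3}, because we need exact normalizations. For $h=0$ the basic rigid operators correspond to the $\tau$-functions of Kajiwara, Masuda, Noumi, Ohta and Yamada \cite{KMNOY}, and a $q$-difference version was studied by Moriyama and Yamada \cite{MY}. Sylvester determinants of differential and difference operators are a standard tool, and they can be expressed through solutions \cite{Ch,Hong}, but this does not evaluate them. The closest evaluations known to us are those of \cite{BK,FKX} and the determinants of elliptic hypergeometric integrals of Rains and Spiridonov \cite{RS}. Our proof is an induction over the Weyl group. It owes something to Schur's computation of resultants from a recurrence \cite{Schur}; see \cite{Ro} for related product formulas for Painlev\'e polynomials.

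\section{The product formula}\label{sec2}

We begin with the notation. Let $p=e^{2\pi i\tau}$ with $0<|p|<1$, let $\Lambda=\Z+\Z\tau$, and put
\[
[z]=e^{-\pi iz}\theta(e^{2\pi iz};p),\qquad \theta(a;p)=\prod_{j\ge0}(1-ap^j)(1-p^{j+1}/a).
\]
This function is odd and entire, and has simple zeros at the points of $\Lambda$. For $\lambda\in\Lambda$ we have $[z+\lambda]=\pm e^{\eta_\lambda(z+\lambda/2)}[z]$, where $\eta_\lambda$ and the sign depend only on $\lambda$. For all integers $m$, $n$ we set
\[
[a]_m=\prod_{i=0}^{m-1}[a+ih],\qquad [a]_{m,n}=\prod_{i=0}^{m-1}\prod_{j=0}^{n-1}[a+(i+j)h],
\]
with the usual convention $\prod_{i=0}^{m-1}a_i=(a_m\cdots a_{-1})^{-1}$ for $m<0$. Thus
\begin{equation}\label{double}
[a]_{m,n+n'}=[a]_{m,n}[a+nh]_{m,n'},\qquad [a+h]_{-m,-n}=\prod_{i=1}^m\prod_{j=1}^n[a-(i+j-1)h].
\end{equation}
For $n\ge0$ we also put
\begin{equation}\label{V}
V_n(a)=\prod_{0\le k<l<n}[a+(k+l-1)h]=\prod_{k=0}^{n-1}[a+2kh]_{n-1-k}.
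\end{equation}

A function has \emph{order} $d$ and \emph{norm} $t$ if it has the same quasi-periodicity as $[z]^{d-1}[z+t]$. If it is also entire, we call it a theta function. Let $\Theta_n(u)$ be the space of theta functions of order $2n$ and norm $n(u-h)$ that are invariant under $z\mapsto h-u-z$. It is zero for $n<0$. For $n\ge0$ it has dimension $n+1$, and its elements are the constant multiples of the products $\br{z,a_1}_u\cdots\br{z,a_n}_u$, where
\[
\br{z,a}_u=[z-a][z+a+u-h].
\]
In this notation the addition formula reads
\begin{equation}\label{add}
\br{a,b}_u\br{c,d}_u-\br{c,b}_u\br{a,d}_u=\br{a,c}_u\br{b,d}_u .
\end{equation}

Next we describe the root system. Fix $N\ge3$. A \emph{class} is an element of the lattice $X$ with basis $s,f,e_1,\dots,e_N$. We give $X$ the symmetric bilinear form with $s\cdot f=1$, $e_i\cdot e_i=-1$, and all other products of basis vectors zero. Throughout we write
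\[
\alpha=ms+nf-\sum_i\mu_ie_i,\qquad \beta=m's+n'f-\sum_i\nu_ie_i,\qquad \omega=2s+2f-\sum_ie_i .
\]
The classes
\[
\gamma_0=s-f,\qquad \gamma_1=f-e_1-e_2,\qquad \gamma_j=e_{j-1}-e_j\quad(2\le j\le N)
\]
are simple roots of type $E_{N+1}$. The reflections $\sigma_j\alpha=\alpha+(\alpha\cdot\gamma_j)\gamma_j$ generate the Weyl group $W$, which fixes $\omega$. A \emph{root} is a $W$-conjugate of a simple root. An \emph{exceptional class} is a $W$-conjugate of $e_N$. A \emph{rigid class} is a sum $\sum_ka_k\eps_k$, where the $a_k$ are positive integers and the $\eps_k$ are pairwise orthogonal exceptional classes. For a rigid class $\alpha$, put
\[
\Phi(\alpha)=\{\text{roots }\gamma:\ f\cdot\gamma>0,\ \alpha\cdot\gamma<0\}.
\]
This set is finite and easy to compute; see Lemma~\ref{roots}.

We can now define the operators. The parameters form a vector $x\in X\otimes\C$ with coordinates
\[
u=x\cdot f,\qquad v=x\cdot s,\qquad x_i=x\cdot e_i .
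\]
So $x+h\alpha$ has coordinates $u+mh$, $v+nh$, $x_i+\mu_ih$. Unless stated otherwise, the parameters are \emph{generic}: $\operatorname{Im}h>0$, and $1,\tau,h,u,v,x_1,\dots,x_N$ are linearly independent over $\mathbb Q$. This property is preserved by $W$ and by the shifts $x\mapsto x+h\alpha$. Let
\[
D_a(x)=\frac1{[2z+u]}\big(\br{z,a}_v-\br{-u-z,a}_v\,T\big).
\]
For $m,n\ge0$, let $S_{m,n}(x)$ be the span of the operators
\begin{equation}\label{span}
g(z)\,D_{a_m}(x+(m-1)hs)\cdots D_{a_2}(x+hs)D_{a_1}(x),\qquad g\in\Theta_n(u+mh),\quad a_j\in\C .
\end{equation}
If $m$ or $n$ is negative, the space is zero. Let $S_\alpha(x)$ consist of those $L=\sum_{k}c_kT^k$ in $S_{m,n}(x)$ that satisfy
\begin{equation}\label{vanish}
c_k(-x_i-jh)=0\qquad\text{for } 0\le k\le j<\mu_i,\quad 1\le i\le N .
\end{equation}
These are the \emph{elliptic difference operators of class $\alpha$}. In Sylvester determinants we treat them as having order $m=f\cdot\alpha$. The function
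\[
\ell_L(z)=\frac{[2z+u]_m\,c_0(z)}{\prod_i[z+x_i]_{\mu_i}}
\]
is a theta function of order $\omega\cdot\alpha$ whose norm lies in $x\cdot\alpha+\Z h$.

If $\alpha=\sum a_k\eps_k$ is rigid, then $S_\alpha(x)$ is one-dimensional (Corollary~\ref{rigid}). It is spanned by the \emph{rigid operator} $L_\alpha=L_\alpha(x)$, normalized by
\begin{equation}\label{norm}
\ell_{L_\alpha}(z)=\prod_k\prod_{i=1}^{a_k}[z+x\cdot\eps_k-ih].
\end{equation}
Finally, the factors of the determinant that are forced by the singularities are collected in
\[
Z_{\alpha,\beta}=\frac{V_m(2z+u+m'h)\,V_{m'}(2z+u+mh)}{V_{m+m'}(2z+u)}\prod_{i=1}^N[z+x_i]_{\mu_i,\nu_i}\,[z+u-x_i+(m+m')h]_{-\mu_i,-\nu_i}.
\]

\begin{Theorem}\label{main}
Let $\alpha=\sum_ka_k\eps_k$ be a rigid class, and let $\beta$ be any class with $\beta\cdot\eps_k=0$ for all $k$. Then, for every $M\in S_\beta(x)$ with $\ell_M\not\equiv0$,
\begin{equation}\label{formula}
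\Res(L_\alpha,M)=(-1)^\kappa\,Z_{\alpha,\beta}\,\prod_k\prod_{i=1}^{a_k}\ell_M(ih-x\cdot\eps_k)^{f\cdot\eps_k}\prod_{\gamma\in\Phi(\alpha)}\big([x\cdot\gamma+h]_{\alpha\cdot\gamma,\,\beta\cdot\gamma}\big)^{f\cdot\gamma},
\end{equation}
where
\[
\kappa=(\omega\cdot\beta)\sum_ka_k\binom{f\cdot\eps_k}2+\sum_{\gamma\in\Phi(\alpha)}(\alpha\cdot\gamma)(\beta\cdot\gamma)\binom{f\cdot\gamma+1}2 .
\]
\end{Theorem}

Here and below, $0^0=1$. For two rigid operators, the product runs over the roots that they have in common.

\begin{Corollary}\label{common}
Let $\eps$, $\eps'$ be orthogonal exceptional classes with $f\cdot\eps\le f\cdot\eps'$, and let $\alpha=a\eps$, $\beta=b\eps'$ for positive integers $a$, $b$. Then, for all complex values of $x$ and $h$,
\begin{multline*}
\Res(L_\alpha,L_\beta)=(-1)^\kappa Z_{\alpha,\beta}\prod_{i=1}^a\prod_{j=1}^b[x\cdot(\eps'-\eps)+(i-j)h]^{f\cdot\eps}\\
\times\prod_{\gamma\in\Phi(\eps)\cap\Phi(\eps')}\ \prod_{i=1}^{-\alpha\cdot\gamma}\prod_{j=1}^{-\beta\cdot\gamma}[x\cdot\gamma-(i+j-1)h]^{f\cdot\gamma}.
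\end{multline*}
\end{Corollary}

\begin{proof}
By Lemma~\ref{roots}(4), no $\gamma\in\Phi(\eps)$ has $\eps'\cdot\gamma>0$. Now use \eqref{double} and \eqref{norm}. Proposition~\ref{entire} removes the genericity assumption.
\end{proof}

\begin{rems}
(1) The Sylvester determinant vanishes identically exactly when the two operators have a common right factor of positive order. Corollary~\ref{common} therefore lists all parameter values at which this happens.

(2) At $h=0$, the corollary is a formula for ordinary resultants of polynomials in $T$.
\end{rems}

We give two explicit families. The first is an elliptic version of the classical product over differences of roots, with all the roots arbitrary.

\begin{Corollary}
Let $L$ and $M$ be the operators \eqref{span} with $g=1$ and with parameters $a_1,\dots,a_m$ and $b_1,\dots,b_{m'}$, respectively. Then
\[
\Res(L,M)=Z_{ms,m's}\,[u-v+h]_{m,m'}\prod_{i=1}^m\prod_{j=1}^{m'}[a_i-b_j][a_i+b_j+v-h].
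\]
\end{Corollary}

\begin{proof}
By continuity we may assume that the $a_i$ are generic. Take $\alpha=\sum_{i\le m}(s-e_i)$, $x_i=-a_i$ and $\beta=m's$, so that $\ell_M=\prod_j\br{z,b_j}_v$. By Lemma~\ref{roots}(3), the only root that contributes is $s-f$.
\end{proof}

The second family comes from the difference equations of the higher-order elliptic beta integrals \cite{Rains,RS}. The case $m=2$ is \eqref{example}.

\begin{Corollary}
Let $m\ge1$, $c=ms+f-e_1-\dots-e_{2m}$ and $t=x\cdot c$. For $\eps=c-e_{2m+1}$ and $\eps'=c-e_{2m+2}$,
\begin{multline*}
\Res(L_\eps,L_{\eps'})=-(-1)^{\binom{m+1}2}Z_{\eps,\eps'}\,[x_{2m+1}-x_{2m+2}]^m[t-x_{2m+1}-x_{2m+2}-h]^m\\
\times[t-v-h]^{m-1}[v-u+h]_{1-m,1-m}\prod_{1\le i<j\le2m}[v-x_i-x_j-h].
\end{multline*}
\end{Corollary}

\begin{proof}
The pair $(\eps,\eps')$ is obtained from $(s-e_{2m+1},s-e_{2m+2})$ by reflecting in the roots $f-e_{2i-1}-e_{2i}$, $1\le i\le m$, and then applying $\sigma_0$. By Lemma~\ref{roots}(3), the common roots are $c-e_{2m+1}-e_{2m+2}$, the $s-e_i-e_j$ with $i<j\le2m$, and, if $m\ge2$, also $c-s$ and $s-f$. The last one has product $1-m$ with both classes, and the others have product $-1$.
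\end{proof}

\section{The Weyl group symmetry}\label{sec3}

In this section we establish the properties of the spaces $S_\alpha(x)$ that we need. Up to normalization, they go back to Rains \cite{Rains}.

It is convenient to restate \eqref{vanish}. Fix $i$, and attach to $L$ the upper triangular matrix $L_{ab}=c_{b-a}(-x_i+ah)$, where $a,b\in\Z$. Whatever the sign of $\mu_i$, the condition says that
\begin{equation}\label{block}
L_{ab}=0\qquad\text{whenever } a>-\mu_i \text{ and } b\le0 .
\end{equation}

\begin{Lemma}\label{product}
If $L\in S_\alpha(x)$ and $M\in S_\beta(x+h\alpha)$, then $ML\in S_{\alpha+\beta}(x)$ and $\ell_{ML}=\ell_M\ell_L$.
\end{Lemma}

\begin{proof}
Multiplication maps $\Theta_1(u+h)\otimes\Theta_1(v)$ injectively into the four-dimensional space of theta functions $F$ of order $4$ and norm $u+v-h$. Indeed, a basis $g_1,g_2$ of the first factor has no common zero. A nontrivial relation $g_1k_1=g_2k_2$ would therefore force $k_1$ and $g_2$ to have the same zeros, which their norms forbid. Hence $S_{1,1}(x)$ consists of all the operators $(F(z)-F(-u-z)T)/[2z+u]$. This includes $D_a(x+hf)\,g$ for $g\in\Theta_1(u)$, since $g(z+h)=g(-u-z)$. So in a product of operators \eqref{span} we can move all multiplication operators to the left, and $ML\in S_{m+m',n+n'}(x)$.

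With the indexing used for $L$, the condition on $M$ is that $M_{ca}=0$ for $c>-\mu_i-\nu_i$ and $a\le-\mu_i$. This gives \eqref{block} for $ML$. The last assertion follows by comparing constant terms.
\end{proof}

Let $G$ be the elliptic gamma function, multiplied by an exponential so that $G(z+h)=[z]G(z)$. Its zeros and poles lie in $\Lambda+\Z h$. It has simple poles at $0,-h,-2h,\dots$ and is regular at $h,2h,\dots$. We use the following form of the kernel of Spiridonov's integral transformation \cite{Sp}:
\[
K_x(z,y)=[2y+v-h]\,\frac{G(u-v+h)\,G(z-y)\,G(z+y+v-h)}{G(z+y+u)\,G(z-y+u-v+h)} .
\]
The functional equation of $G$ gives
\begin{align}
K_x(z+kh,y)&=\frac{\phi_k}{[u-v+h]_m}\,K_{x+mhs}(z,y),\label{shift1}\\
K_{x+nhf}(z,y-lh)&=\frac{[2y+v+(n-2l-1)h]\,\psi_l}{[2y+v-h][u-v+h-nh]_n}\,K_x(z,y),\label{shift2}
\end{align}
for $0\le k\le m$ and $0\le l\le n$, where
\begin{align*}
\phi_k&=\prod_{j=0}^{k-1}\br{z+jh,y}_v\prod_{j=k}^{m-1}\br{-u-z-jh,y}_v,\\
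\psi_l&=\prod_{j=0}^{l-1}\br{z,y-jh}_u\prod_{j=0}^{n-l-1}\br{z,h-v-y-jh}_u .
\end{align*}
Operators act on kernels from the left in $z$, and from the right by
\[
\Big(K\cdot\sum_lc_lT^l\Big)(z,y)=\sum_lK(z,y-lh)\,c_l(y-lh).
\]
The cases $m=1$ and $n=1$ of \eqref{shift1} and \eqref{shift2}, together with \eqref{add}, yield
\begin{equation}\label{kernel1}
D_a(x)K_x=K_{x+hs}\,\br{y,a}_v,\qquad \br{z,a}_uK_x=K_{x+hf}\cdot D_a(\sigma_0x).
\end{equation}

We also need the following case of Warnaar's determinant lemma \cite[Lemma~5.3]{Wa}:
\begin{equation}\label{warnaar}
\det_{0\le k,r\le m}\Bigg(\prod_{j=0}^{k-1}\br{a_j,y_r}_v\prod_{j=k}^{m-1}\br{b_j,y_r}_v\Bigg)=\pm\prod_{0\le i<j\le m}\br{y_i,y_j}_v\prod_{0\le i\le j<m}\br{a_i,b_j}_v .
\end{equation}
It shows that the $\psi_l$ are linearly independent functions of $z$ for generic $y$. It also shows that, in a fixed basis of $\Theta_m(v)$,
\begin{equation}\label{detphi}
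\det(\phi_0,\dots,\phi_m)=C\,V_{m+1}(2z+u),\qquad\text{with $C\ne0$ independent of $z$.}
\end{equation}

\begin{Lemma}\label{symbol}
An operator $L=\sum_{k=0}^mc_kT^k$ with meromorphic coefficients lies in $S_{m,n}(x)$ if and only if its \emph{symbol} $P_L(z,y)=\sum_kc_k\phi_k$ lies in $\Theta_n(u+mh)\otimes\Theta_m(v)$. Every element of this tensor product is a symbol.
\end{Lemma}

\begin{proof}
By \eqref{shift1} and \eqref{kernel1}, the symbol of \eqref{span} is $[u-v+h]_m\,g(z)\prod_j\br{y,a_j}_v$. These functions span the tensor product. By \eqref{detphi}, the symbol determines the operator.
\end{proof}

It follows that, for $L\in S_{m,n}(x)$, each $V_{m+1}(2z+u)c_k$ is entire, and each $c_k\phi_k$ has the same order and norm in $z$ as $P_L$. Moreover, the substitution $z\mapsto z^*=h-mh-u-z$ interchanges $\phi_k$ and $\phi_{m-k}$, so $c_k(z^*)=c_{m-k}(z)$.

\begin{Proposition}[Rains]\label{weyl}
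For each $j$ there are linear bijections $S_\alpha(x)\to S_{\sigma_j\alpha}(\sigma_jx)$, defined for all $\alpha$ and all generic $x$, that respect products and leave $\ell_L$ unchanged.
\end{Proposition}

\begin{proof}
For $j\ge2$ we take the identity map.

\emph{The case $j=0$.} By \eqref{kernel1} and Lemma~\ref{product}, for each $L\in S_{m,n}(x)$ there is an operator $\hat L=\sum\hat c_lT^l\in S_{n,m}(\sigma_0x)$ with
\begin{equation}\label{kernel}
LK_x=K_{x+h\alpha}\cdot\hat L .
\end{equation}
It is unique, by \eqref{shift2} and the independence of the $\psi_l$. The map $L\mapsto\hat L$ respects products and interchanges the two kinds of generators, so it is an involution.

Let $U_x=\sum_{k\ge0}U_k(z)T^k$ be the formal series in which $U_k$ is the residue of $K_x$ at $y=z+kh$. Taking residues in \eqref{kernel} gives
\begin{equation}\label{triangular}
\hat L=U_{x+h\alpha}^{-1}\,L\,U_x,\qquad U_0(z)=C_0\,\frac{G(2z+v)}{G(2z+u)},
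\end{equation}
with $C_0\ne0$ independent of $x$. The constant terms give $\hat c_0[2z+v]_n=c_0[2z+u]_m$, so $\ell_L$ is preserved. On $-x_i+\Z h$, the matrices of $U_x$ and $U_{x+h\alpha}$ are upper triangular, with finite entries and nonzero diagonal. Hence \eqref{block} is preserved as well.

\emph{The case $j=1$.} The reflection replaces $(v,x_1,x_2)$ by $(u+v-x_1-x_2,\,u-x_2,\,u-x_1)$, and $(n,\mu_1,\mu_2)$ by $(m+n-\mu_1-\mu_2,\,m-\mu_2,\,m-\mu_1)$. Put $g_x=\prod_{i=1}^2G(z+x_i)/G(z+u-x_i)$ and
\[
\tilde L=g_{x+h\alpha}^{-1}\,L\,g_x=\sum_k\rho_kc_kT^k,\qquad \rho_k=\prod_{i=1}^2\frac{[z+u-x_i+kh]_{m-\mu_i-k}}{[z+x_i+kh]_{\mu_i-k}} .
\]
This map is an involution, respects products, and preserves $\ell_L$. We have $\rho_k(z^*)=\rho_{m-k}(z)$. The poles of $\rho_k$ are simple, and they are cancelled by the zeros \eqref{vanish} and their images under $z\mapsto z^*$. The numerator of $\rho_k$ supplies the zeros that $\sigma_1\alpha$ requires for $i=1,2$.

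It remains to apply Lemma~\ref{symbol} to $\tilde P=\sum c_k\rho_k\tilde\phi_k$, where $\tilde\phi_k$ is formed with the new value of $v$. The function $\tilde P$ is invariant under $z\mapsto z^*$. With $d=m-\mu_1-\mu_2$, each quotient $\rho_k\tilde\phi_k/\phi_k$ has order $2d$ and norm $d(u+mh-h)$. So $\tilde P$ has the correct quasi-periodicity, and we must only show that it is regular at each point $z_0$ with
\[
2z_0+u+(t-1)h=\lambda\in\Lambda,\qquad t\in\Z .
\]
Consider the pairs $0\le k<l\le m$ with $k+l=t$. We have $-u-z_0-jh=z_0+(t-1-j)h-\lambda$. Hence a function $A$ of order $2$ and norm $a$ satisfies
\[
\prod_{j=k}^{l-1}\frac{A(z_0+jh)}{A(-u-z_0-jh)}=e^{\eta_\lambda(l-k)(a-u)} .
\]
The quotients $\phi_l/\phi_k$, $\tilde\phi_l/\tilde\phi_k$ and $\rho_l/\rho_k$ have this form, with $a$ equal to $v-h$, $u+v-x_1-x_2-h$ and $x_1+x_2$, respectively. Thus, with $E=e^{\eta_\lambda(v-u-h)}$,
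\begin{equation}\label{glue}
\phi_l=E^{l-k}\phi_k\quad\text{and}\quad\rho_l\tilde\phi_l=E^{l-k}\rho_k\tilde\phi_k\qquad\text{at } z=z_0 .
\end{equation}
The determinant \eqref{detphi} vanishes at $z_0$ to an order equal to the number of pairs. If we replace $\phi_l$ by $(\phi_l-E^{l-k}\phi_k)/(z-z_0)$ in each pair, we therefore obtain a holomorphic basis of $\Theta_m(v)$ near $z_0$. The coordinates of $P_L$ in this basis are regular at $z_0$. They are $(z-z_0)c_l$, $c_k+E^{l-k}c_l$, and the unpaired coefficients. By the second relation in \eqref{glue}, $\tilde P$ is a combination of these same functions with regular coefficients.
\end{proof}

\begin{Corollary}\label{rigid}
Let $\eps$ be an exceptional class, and let $M\in S_\beta(x)$.
\begin{enumerate}
\item $S_\eps(x)$ is spanned by an operator $L_\eps(x)$ with $\ell_{L_\eps}=[z+x\cdot\eps-h]$.
\item Suppose that $\beta\cdot\eps<0$, or that $\beta\cdot\eps=0$ and $\ell_M(h-x\cdot\eps)=0$. Then $M=QL_\eps(x)$ with $Q\in S_{\beta-\eps}(x+h\eps)$.
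\item If $\beta\cdot\eps=0$, there is $M'\in S_\beta(x+h\eps)$ with $\ell_{M'}=\ell_M$ and $M'L_\eps(x)=L_\eps(x+h\beta)M$.
\item If $\alpha=\sum a_k\eps_k$ is rigid, then $S_\alpha(x)$ is spanned by an operator satisfying \eqref{norm}. It is the product of $a_k$ factors $L_{\eps_k}$ for each $k$, in any order, with parameters shifted as in Lemma~\ref{product}.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (1)--(3) we may assume that $\eps=e_N$, by Proposition~\ref{weyl}. Then $L_\eps=1$, and we take $Q=M'=M$. Repeated use of (2) gives (4).
\end{proof}

\begin{Proposition}\label{entire}
For rigid $\alpha$, the coefficients of $V_{m+1}(2z+u)L_\alpha(x)$ extend to entire functions of $(z,x,h)$.
\end{Proposition}

\begin{proof}
The operator $L_\alpha$ is built from $1$ by taking products and applying the maps of Proposition~\ref{weyl}. The map for $\sigma_0$ is computed from \eqref{shift1}, \eqref{shift2} and \eqref{kernel} by Cramer's rule. By \eqref{warnaar}, it introduces only denominators $[2z+v+jh]$ and $[u-v+jh]$, with $j\in\Z$, in the current parameters. So the coefficients are meromorphic, with poles on affine hyperplanes. A polar hyperplane whose equation involves $z$ is impossible, since for generic parameters the coefficients are entire in $z$.

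Let $H$ be a hyperplane whose equation does not involve $z$. It suffices to show that no $L_\eps$ has a pole along $H$. Such a pole can only be created when $\sigma_0$ is applied at a point $x'=wx$ such that $H$ has an equation $x'\cdot\gamma_0=\lambda+jh$. In that case, replace this step by $\sigma_1\sigma_0\sigma_1\sigma_0\sigma_1=\sigma_0$. The two new applications of $\sigma_0$ involve $x'\cdot(\gamma_0+\gamma_1)$ and $x'\cdot\gamma_1$, so they create no pole along $H$. By uniqueness, the modified word yields the same operator $L_\eps$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec4}

We need two more ingredients: some facts about roots, and a multiplicative property of Sylvester determinants. For the standard properties of Weyl groups used below, see \cite[Chapter~3]{Kac}. Let $W'$ be the subgroup generated by $\sigma_1,\dots,\sigma_N$. It fixes $f$ and permutes the $2N$ classes $e_i$, $f-e_i$ transitively. By computing squares and products with $\omega$, one sees that these are the only exceptional classes orthogonal to $f$, and that the only roots orthogonal to $f$ are $e_i-e_j$ and $\pm(f-e_i-e_j)$ with $i\ne j$.

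\begin{Lemma}\label{roots}
\leavevmode
\begin{enumerate}
\item Distinct exceptional classes satisfy $\eps\cdot\eps'\ge0$. If $\eps\cdot\eps'=0$, then the pair $(\eps,\eps')$ is $W$-conjugate to $(e_{N-1},e_N)$.
\item The sets $\Phi(e_i)$ and $\Phi(f-e_i)$ are empty.
\item We have $\Phi(w\alpha)=w\Phi(\alpha)$ for $w\in W'$, and
\[
\Phi(\sigma_0\alpha)\subseteq\sigma_0\Phi(\alpha)\cup\{s-f\}\cup\{s-e_i-e_j:i<j\}.
\]
Hence $\Phi(\alpha)$ is finite for rigid $\alpha$, and $\Phi(s-e_i)=\{s-f\}\cup\{s-e_i-e_j:j\ne i\}$.
\item If $\eps$, $\eps'$ are orthogonal exceptional classes, then $\eps-\eps'$ is the unique root $\gamma$ with $\eps\cdot\gamma<0<\eps'\cdot\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In a linear combination $\gamma$ of simple roots, the coefficient of $\gamma_0$ is $f\cdot\gamma$, and that of $\gamma_N$ is $e_N\cdot\gamma$.

(1) We may take $\eps'=e_N$. This class is dominant, that is, $e_N\cdot\gamma_j\ge0$ for all $j$. Along a shortest word leading from $e_N$ to $\eps$, each reflection adds a positive multiple of a simple root, and the first one adds $\gamma_N$. Hence $\eps\cdot e_N\ge0$. If $\eps\cdot e_N=0$, use $\sigma_0,\dots,\sigma_{N-1}$ to minimize the height of $\eps-e_N$. Then $\eps\cdot\gamma_j\ge0$ for $j<N$. An orbit has at most one dominant element, so $\eps\cdot\gamma_N<0$. This means that $\eps\cdot e_{N-1}<0$, and thus $\eps=e_{N-1}$.

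(2) A root with $f\cdot\gamma>0$ is positive, so $e_N\cdot\gamma\ge0$. Now apply $W'$.

(3) The first claim is clear. If $\gamma\in\Phi(\sigma_0\alpha)$ and $\gamma\ne\gamma_0$, then $\sigma_0\gamma$ is a positive root. It either lies in $\Phi(\alpha)$ or is orthogonal to $f$. In the second case it is some $f-e_i-e_j$, because $s\cdot\sigma_0\gamma>0$. The rest follows from (2) and $\Phi(\sum a_k\eps_k)\subseteq\bigcup\Phi(\eps_k)$.

(4) Take $(\eps,\eps')=(e_{N-1},e_N)$. Part (2), applied to $\pm\gamma$, shows that $f\cdot\gamma=0$. In the list of such roots, only $e_{N-1}-e_N$ qualifies.
\end{proof}

For $L\in S_\alpha(x)$ and $M\in S_\beta(x)$, we define the \emph{reduced determinant}
\[
R(L,M)=\Res(L,M)/Z_{\alpha,\beta}.
\]
Since $Z_{\alpha,\beta}=Z_{\beta,\alpha}$, we have $R(M,L)=(-1)^{mm'}R(L,M)$.

\begin{Lemma}\label{mult}
Let $L\in S_\alpha(x)$ and $L'\in S_\alpha(x+h\beta)$ satisfy $\ell_L=\ell_{L'}\not\equiv0$. Let $M\in S_\beta(x)$, and suppose that $L'M=M'L$ for some $M'$ of order at most $m'$. Then, for $Q\in S_{\beta'}(x+h\beta)$ and $m''=f\cdot\beta'$,
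\begin{equation}\label{cocycle}
R(L,QM)(z)=R(L',Q)(z)\,R(L,M)(z+m''h).
\end{equation}
\end{Lemma}

\begin{proof}
Since $c_0\not\equiv0$, we can write in a unique way
\[
T^iM=\sum_{j=0}^{m-1}A_{ij}(z)T^{m'+j}+B_iL\qquad(0\le i<m),
\]
with $B_i$ of order less than $m'$. Row operations give
\[
\Res(L,M)=\det A\cdot\prod_{j=0}^{m'-1}c_0(z+jh).
\]
Write likewise $T^iQ=\sum_jA'_{ij}T^{m''+j}+B'_iL'$, and multiply on the right by $M$. As $L'M=M'L$, we find that the matrix belonging to $(L,QM)$ is $A'(z)A(z+m''h)$. So $\det A$ satisfies the relation \eqref{cocycle}. The product $\prod_{j<m'}\ell_L(z+jh)$ clearly satisfies it too.

It remains to check the same relation for $Z_{\alpha,\beta}\prod_{j<m'}(\ell_L/c_0)(z+jh)$. By \eqref{V},
\[
V_{m+m'}(a)=V_{m'}(a+mh)\,V_m(a+2m'h)\prod_{j=0}^{m'-1}[a+2jh]_m .
\]
Hence the expression in question equals
\[
\frac{V_m(2z+u+m'h)}{V_m(2z+u+2m'h)}\prod_i[z+x_i+m'h]_{\mu_i,\nu_i-m'}\,[z+u-x_i+(m+m')h]_{-\mu_i,-\nu_i}.
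\]
Recall that the pair $(L',Q)$ has parameters $u+m'h$ and $x_i+\nu_ih$. The quotient of the $V_m$ then satisfies the relation by telescoping, and each of the other factors satisfies it by \eqref{double}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C_x(\alpha,M)$ be the right-hand side of \eqref{formula} divided by $Z_{\alpha,\beta}$. We have to show that $R(L_\alpha,M)=C_x(\alpha,M)$. Call an exceptional class $\eps$ \emph{good} if this holds for $\alpha=\eps$, all $M$, and all generic $x$. Call a pair $(\eps,\eps')$ of orthogonal exceptional classes \emph{good} if it holds for $\alpha=\eps$, $M=L_{\eps'}$, and all generic $x$.

\emph{Step 1: $(\eps,\eps')$ is good if and only if $(\eps',\eps)$ is.} Let $m=f\cdot\eps\ge m'=f\cdot\eps'$, and put $a=x\cdot(\eps-\eps')$. The roots in $\Phi(\eps)\cap\Phi(\eps')$ contribute the same factor $\Pi$, signs included, to both formulas. By Lemma~\ref{roots}(4), the only other root that can contribute is $\eps-\eps'$, which lies in $\Phi(\eps)$ when $m>m'$. Since $[a+h]_{-1,1}=1/[a]$ and $\omega\cdot\eps=\omega\cdot\eps'=1$, we get
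\[
C_x(\eps,L_{\eps'})=(-1)^{\binom m2+\binom{m-m'+1}2}[-a]^m[a]^{m'-m}\,\Pi,\qquad
C_x(\eps',L_\eps)=(-1)^{\binom{m'}2}[a]^{m'}\,\Pi .
\]
Now $\binom{m-m'+1}2=\binom{m+1}2+\binom{m'}2-mm'$. So the two expressions differ by the factor $(-1)^{mm'}$, as do the two determinants.

\emph{Step 2: if the lattice $\eps^\perp$ is generated by classes $\eps'$ for which $(\eps,\eps')$ is good, then $\eps$ is good.} Let $\beta,\beta'\in\eps^\perp$, $M\in S_\beta(x)$ and $Q\in S_{\beta'}(x+h\beta)$. By Corollary~\ref{rigid}(3), relation \eqref{cocycle} holds with $L=L_\eps(x)$ and $L'=L_\eps(x+h\beta)$. By \eqref{double} and Lemma~\ref{product}, we also have
\begin{equation}\label{Cmult}
C_x(\eps,QM)=C_{x+h\beta}(\eps,Q)\,C_x(\eps,M).
\end{equation}
Thus the formula holds for every product of the given operators $L_{\eps'}$. By genericity, for such a product both $C_x$ and the value of $\ell$ at $h-x\cdot\eps$ are nonzero.

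Now let $M$ be arbitrary. Choose $\beta'$ so that both $\beta'$ and $\beta+\beta'$ are sums of the given classes. Let $Q\in S_{\beta'}(x+h\beta)$ and $M_0\in S_{\beta+\beta'}(x)$ be corresponding products. Choose $c\in\C$ so that $\ell_{QM}-c\,\ell_{M_0}$ vanishes at $h-x\cdot\eps$. By Corollary~\ref{rigid}(2), $QM-cM_0$ is a left multiple of $L_\eps$. Row operations now give
\[
R(L_\eps,QM)=c^{f\cdot\eps}R(L_\eps,M_0)=c^{f\cdot\eps}C_x(\eps,M_0)=C_x(\eps,QM).
\]
Cancelling the nonzero contribution of $Q$ from \eqref{cocycle} and \eqref{Cmult}, we obtain the formula for $M$.

Steps 1 and 2 show, in particular, that $\eps$ is good whenever $\eps^\perp$ is generated by good classes.

\emph{Step 3: the classes in $\mathcal E=\{e_i,\,f-e_i,\,s-e_i:1\le i\le N\}$ are good.} For $e_i$ and $f-e_i$ we have $C_x=1$, by Lemma~\ref{roots}(2). For $e_i$, the determinant and $Z_{e_i,\beta}$ both equal $1$. For $f-e_i$, the operator is $[z+x_i][z+u-x_i-h]$ and $\nu_i=m'$. So the determinant and $Z_{f-e_i,\beta}$ both equal $[z+x_i]_{m'}[z+u-x_i-h]_{m'}$.

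Next, $L_{s-e_i}=D_{-x_i}(x)$. For $j\ne i$, the addition formula \eqref{add} gives
\[
\Res(L_{s-e_i},L_{s-e_j})=\frac{[x_i-x_j][v-u-h][v-x_i-x_j-h]}{[2z+u]} .
\]
By Lemma~\ref{roots}(3), this says that $(s-e_i,s-e_j)$ is good. The lattice $(s-e_i)^\perp$ is generated by $f-e_i$ and the classes $e_j$, $s-e_j$ with $j\ne i$. So $s-e_i$ is good, by Steps 1 and 2.

\emph{Step 4: every exceptional class is good.} The set $\mathcal E$ is stable under each $\sigma_j$ with $j\ne1$. The only elements of $\sigma_1\mathcal E$ outside $\mathcal E$ are the classes $s+f-e_1-e_2-e_k$ with $k\ge3$. The orthogonal complement of such a class is generated by elements of $\mathcal E$, namely $s-e_i$ and $f-e_i$ for $i\in\{1,2,k\}$, and $e_i$ for the remaining $i$. Applying $w\in W$ to this statement, we see that if all classes in $w\mathcal E$ are good, then so are all classes in $w\sigma_j\mathcal E$. The claim follows by induction on the length of $w$.

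\emph{Step 5: arbitrary rigid classes.} Write $\alpha=\alpha'+\eps$ with $\eps=\eps_1$, so that $L_\alpha(x)=L_{\alpha'}(x+h\eps)L_\eps(x)$. Take $M'$ from Corollary~\ref{rigid}(3). Lemma~\ref{mult}, with $M$, $M'$ in the roles of $L$, $L'$, and induction on $\sum a_k$ give
\[
R(L_\alpha,M)=C_{x+h\eps}(\alpha',M')\,C_x(\eps,M).
\]
Only roots with $\beta\cdot\gamma\ne0$ contribute. Such a root is not of the form $\eps_k-\eps_l$, so by Lemma~\ref{roots}(4) no two of the numbers $\eps_k\cdot\gamma$ have opposite signs. Both products over roots may therefore be taken over $\Phi(\alpha)$. By \eqref{double} and $\ell_{M'}=\ell_M$, the right-hand side is $C_x(\alpha,M)$.
\end{proof}

\section{A converse to Theorem~\ref{main}}\label{sec5}

In this section we consider arbitrary pairs of elliptic difference operators. It is natural to assume that $0\le\mu_i\le m$: a negative $\mu_i$ imposes no condition, and one that exceeds $m$ forces the coefficients to have a common factor.

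\begin{Theorem}\label{converse}
Let $L\in S_\alpha(x)$ and $M\in S_\beta(x)$, where $m,m'\ge1$, $0\le\mu_i\le m$, $0\le\nu_i\le m'$, and $\ell_L\ell_M\not\equiv0$.
\begin{enumerate}
\item We have $R(L,M)\in\Theta_{\alpha\cdot\beta}(u+(m+m'-1)h)$. Thus $R(L,M)$ either vanishes identically or has exactly $2\,\alpha\cdot\beta$ zeros modulo $\Lambda$, counted with multiplicity.
\item Suppose that $R(L,M)$ has no zeros. Then, up to a constant factor and an interchange of the operators, $(L,M)$ is one of the pairs of Theorem~\ref{main}, or it is obtained from such a pair for a larger $N$ by specializing the additional parameters.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Put $u'=u+(m+m'-1)h$. Choose a basis $(Q_i)$ of $S_{m'-1,0}(x+h\alpha)$ and a basis $(Q'_j)$ of $S_{m-1,0}(x+h\beta)$. Their symbols do not depend on $z$. By \eqref{detphi}, their coefficient matrices therefore have determinants proportional to $1/V_{m'}(2z+u+mh)$ and $1/V_m(2z+u+m'h)$. Using \eqref{detphi} once more, we see that the determinant of the symbols of the operators $Q_iL$ and $Q'_jM$, in a basis of $\Theta_{m+m'-1}(v)$, is a nonzero constant times $\Res(L,M)/Z_{ms,m's}$. By Lemmas~\ref{product} and~\ref{symbol}, this determinant lies in $\Theta_{nm'+n'm}(u')$.

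Now set $z=-x_i-th$ with $0\le t\le\mu_i+\nu_i-2$. By \eqref{block}, the first $t+1$ columns of the Sylvester matrix vanish outside the rows $T^aL$ with $a\le t-\mu_i$ and $T^aM$ with $a\le t-\nu_i$. So the corank, and hence the order of the zero of the determinant, is at least
\[
t+1-\max(t+1-\mu_i,0)-\max(t+1-\nu_i,0).
\]
This is the number of solutions of $a+b=t$ with $0\le a<\mu_i$ and $0\le b<\nu_i$. We may therefore divide by
\[
\prod_i\prod_{a=0}^{\mu_i-1}\prod_{b=0}^{\nu_i-1}\br{z,-x_i-(a+b)h}_{u'}=Z_{\alpha,\beta}/Z_{ms,m's},
\]
and the quotient lies in $\Theta_{\alpha\cdot\beta}(u')$.

(2) By (1), $\alpha\cdot\beta=0$. We adapt the classical reduction of linear systems on rational surfaces; see \cite{Ha}. Call a class \emph{effective} if, for some generic $x$, it contains an operator with $\ell\not\equiv0$. This notion is $W$-invariant. A nonzero effective class $\xi$ has $\omega\cdot\xi>0$, because a nonzero theta function of order $0$ has its norm in $\Lambda$.

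If $\xi$ is effective and $\eps$, $\eps'$ are exceptional with $\eps\cdot\eps'>0$, then
\begin{equation}\label{descent}
\xi\cdot\eps<0\quad\text{and}\quad\xi\cdot\eps'\le0\quad\text{cannot both hold.}
\end{equation}
Otherwise $\xi-\eps$ would be effective, by Corollary~\ref{rigid}(2), and would satisfy the same inequalities with $\eps$ and $\eps'$ interchanged. We could then lower $\omega\cdot\xi$ indefinitely.

By \eqref{descent}, the exceptional classes $\eps_k$ with $a_k=-\alpha\cdot\eps_k>0$ are pairwise orthogonal. Put $\alpha_1=\sum a_k\eps_k$ and $\alpha_0=\alpha-\alpha_1$. By Corollary~\ref{rigid}(2), $L=QL_{\alpha_1}$ with $Q$ of class $\alpha_0$, and $\alpha_0\cdot\eps_k=0$. We claim that $\alpha_0\cdot\eps\ge0$ for every exceptional $\eps$. Indeed, if $\alpha_0\cdot\eps<0$, then \eqref{descent} shows that $\eps$ is orthogonal to all the $\eps_k$. Then $\alpha\cdot\eps<0$, a contradiction.

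Suppose that $\alpha_0\ne0$. Choose a conjugate $\bar ms+\bar nf-\sum\bar\mu_ie_i$ of $\alpha_0$ with $\bar m+\bar n$ minimal. We may assume that $\bar n\ge\bar m$ and $\bar\mu_1\ge\dots\ge\bar\mu_N\ge0$. Minimality under $\sigma_1$ gives $\bar m\ge\bar\mu_1+\bar\mu_2$. With $d=\omega\cdot\alpha_0>0$, we find
\[
\alpha_0\cdot\alpha_0\ge2\bar m\bar n-\bar\mu_1^2-\bar\mu_2(2\bar m+2\bar n-\bar\mu_1-d)\ge(\bar m+\bar\mu_2)(\bar m-2\bar\mu_2)+d\bar\mu_2 .
\]
So $\alpha_0\cdot\alpha_0\ge0$, with equality only if $\alpha_0$ is conjugate to a multiple of $f$.

Decompose $\beta=\beta_0+\beta_1$ in the same way. The form has signature $(1,N+1)$, and $\alpha_0$, $\beta_0$ have nonnegative squares and nonnegative products with $s+f$. Hence $\alpha_0\cdot\beta_0\ge0$, with equality only if one of them is zero or both have square zero.

No exceptional class $\eps$ occurs in both $\alpha_1$ and $\beta_1$. Such a class would have $f\cdot\eps>0$, by the hypothesis on the $\mu_i$, and the common right factor $L_\eps$ would make the determinant vanish. Consequently all terms in the expansion of $\alpha\cdot\beta=0$ are nonnegative, and so they all vanish. In particular, $\alpha_0\cdot\beta_0=\alpha_0\cdot\beta=0$, and the components of $\alpha_1$ and $\beta_1$ are orthogonal to $\beta$ and $\alpha$, respectively.

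If $\alpha_0=0$ or $\beta_0=0$, we are in the situation of Theorem~\ref{main}. Otherwise $\alpha_0=rc$, where $r\ge1$ and $c\in Wf$. Since the elements of $\Theta_r$ factor, Proposition~\ref{weyl} shows that $Q$ is a product of $r$ operators of class $c$, and that an operator of class $c$ is determined by its function $\ell$. Adjoin $e_{N+1},\dots,e_{N+r}$, and specialize $-x_{N+j}$ to a zero of the function $\ell$ of the $j$th factor. That factor is then a multiple of $L_{c-e_{N+j}}$. So $L$ is a multiple of a specialization of the rigid operator of class $\alpha_1+\sum_j(c-e_{N+j})$, all of whose components are orthogonal to $\beta$.
\end{proof}

\section{A transformation formula}\label{sec6}

When $\alpha\cdot\beta>0$, the Weyl group still relates different Sylvester determinants. To state the result, put $\Gamma_x=G(2z+u)^{-1}\prod_iG(z+x_i)$. For $L\in S_\alpha(x)$ let
\[
L^\circ=\Gamma_{x+h\alpha}^{-1}\,L\,\Gamma_x=\sum_k\frac{[2z+u+2kh]_{m-2k}}{\prod_i[z+x_i+kh]_{\mu_i-k}}\,c_k\,T^k .
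\]
This operator is unchanged by the maps attached to $\sigma_1,\dots,\sigma_N$, because $g_x\Gamma_{\sigma_1x}=\Gamma_x$. Passing to $L^\circ$ and $M^\circ$ only rescales the rows and columns of the Sylvester matrix. Collecting the factors with the help of \eqref{V}, we get
\begin{equation}\label{circ}
\Res(L^\circ,M^\circ)=\frac{R(L,M)}{[2z+u+(m+m'-1)h]_{m,m'}}\prod_{\eps}[z+x\cdot\eps+(m+m')h]_{\alpha\cdot\eps-m,\,\beta\cdot\eps-m'},
\end{equation}
where $\eps$ runs over the $2N$ classes $e_i$, $f-e_i$.

\begin{Theorem}\label{transf}
Let $\alpha$, $\beta$ be rigid classes, and let $w\in W$ fix $f-e_N$. Suppose that $\alpha$, $\beta$, $w\alpha$ and $w\beta$ are orthogonal to $e_N$. Then, at $z=x_N-u-(m+m'-1)h$,
\[
\Res\big(L^\circ_\alpha(x),L^\circ_\beta(x)\big)=\Res\big(L^\circ_{w\alpha}(wx),L^\circ_{w\beta}(wx)\big).
\]
\end{Theorem}

The operators $L_\alpha(x)$ and $L_\beta(x)$ do not depend on $x_N$, so $z$ is in effect a free variable.

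\begin{proof}
Conjugating by an element of $W'$, we may replace $f-e_N$ by $e_N$. Then $w$ fixes $e_N$, so it is a word in $\sigma_0,\dots,\sigma_{N-1}$. Also $z=-x_N-(m+m'-1)h$. The operators have orders $m$, $m'$ at both ends of the word, and $\mu_N=m$, $\nu_N=m'$ at every stage.

Define $L^\bullet$ in the same way as $L^\circ$, but with the factor $G(z+x_N)$ omitted from $\Gamma_x$. At each stage, consider the matrices of the two current operators $L^\bullet$, $M^\bullet$ on $-x_N+\Z h$. Let $\Delta$ be the determinant formed from the columns $-m-m'<b\le0$, the rows $-m-m'<a\le-m$ of $L^\bullet$, and the rows $-m-m'<a\le-m'$ of $M^\bullet$. At both ends of the word,
\[
\Delta=\Res(L^\bullet,M^\bullet)=[(1-m-m')h]_{m,m'}\Res(L^\circ,M^\circ),
\]
and the prefactor is nonzero. It suffices to show that $\Delta$ never changes.

The reflections $\sigma_1,\dots,\sigma_{N-1}$ do not affect $L^\bullet$ or $M^\bullet$. By \eqref{triangular}, $\sigma_0$ multiplies both matrices on the right by the same upper unitriangular matrix, and each on the left by an upper unitriangular matrix. By triangularity and \eqref{block}, these multiplications involve only the selected rows and columns. So they preserve $\Delta$.
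\end{proof}

\section{How the formulas of Bhatnagar and Krattenthaler follow}\label{sec7}

Let $\eps$ be an exceptional class with $f\cdot\eps=1$, let $r\ge1$, and put $y_0=x\cdot\eps-rh$. The coefficient of $T^k$ in $L^\circ_{r\eps}$ is the single term
\begin{equation}\label{term}
[z+y_0]_r\,\frac{[-rh]_k\,[z+u-y_0]_k\prod_{\eps'}[z+x\cdot\eps']_k}{[h]_k\,[z+y_0]_k\,[2z+u+(k-1)h]_k\,[2z+u+rh]_k},
\end{equation}
where $\eps'$ runs over those $N$ classes among $e_i$, $f-e_i$ that are orthogonal to $\eps$. To see this, we may take $\eps=s-e_1$, using $W'$. The symbol of $L_{r\eps}$ is then $[u-v+h]_r[y+x_1]_r[y+y_0]_r$. Its expansion in the $\phi_k$ is the Frenkel--Turaev summation \cite[(11.4.1)]{GR}, with special parameter $2z+u-h$ and further parameters $z+u-x_1$, $z+u-y_0$, $z-y$, $z+y+v-h$ and $-rh$. This gives \eqref{term}.

Now take two such classes, and put $\alpha=r_1\eps_1$, $\beta=r_2\eps_2$ and $y_l=x\cdot\eps_l-r_lh$. Multiplying the $(i,j)$ entry of each block of the Sylvester matrix by $[a+ih]_{j-i}$ multiplies the determinant by $[a]_{r_1,r_2}$. We use this to clear the denominators $[z+y_l]_k$ and to remove the factors $[z+x\cdot\eps']_k$ common to both blocks. We also divide each row by its first nonzero entry, and remove the signs $(-1)^{j-i}$. With $q=e^{2\pi ih}$, the two choices below produce the matrices of \cite{BK}, up to the elementary exponential factors that convert $[\,\cdot\,]$ into $\theta$. We list their parameters additively.

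First let $\eps_1=s-e_1$ and $\eps_2=s-e_2$. We obtain the matrix $F$ of \cite{BK}, with $s_1$, $s_2$, $t_1$, $t_2$ corresponding to $z+x_2$, $z+u-x_2$, $z+u-x_1$, $z+u-y_1$. The common roots are $s-f$ and $s-e_1-e_2$. By Corollary~\ref{common} and \eqref{circ}, the determinant is
\[
\frac{(-1)^{r_1r_2}}{[2z+u+(r_1+r_2-1)h]_{r_1,r_2}}\prod_{i=1}^{r_1}\prod_{j=1}^{r_2}[x_1-x_2+(i-j)h]\,[v-u-(i+j-1)h]\,[v-x_1-x_2-(i+j-1)h].
\]
This is \cite[Theorem~2.1]{BK}. The three families of factors in its numerator are thus explained by the three roots $e_1-e_2$, $s-f$ and $s-e_1-e_2$.

Next let $N=5$, $\eps_1=s-e_1$ and $\eps_2=s+f-e_2-e_3-e_4$. We obtain the first matrix of \cite[Section~4]{BK}, whose six parameters correspond, in order, to
\[
2z+u-h;\quad z+u-x_1,\quad z+u-y_1,\quad z+x_2,\quad z+x_3,\quad z+x_4 .
\]
Here $\alpha\cdot\beta=r_1r_2>0$, so Theorem~\ref{main} does not apply. However, the reflection in $s-e_2-e_5$ fixes $\alpha$, $\beta$ and $f-e_5$. With $x_5=z+u+(r_1+r_2-1)h$, it adds $v-x_2-x_5$ to the first four parameters and leaves the last two unchanged. The common factor removed from the determinant is
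\[
[z+x_5]_{r_1,r_2}=[2z+u+(r_1+r_2-1)h]_{r_1,r_2}.
\]
By Theorem~\ref{transf}, the determinant multiplied by this factor is invariant under the reflection. This is \cite[Theorem~4.1]{BK}.

\end{document}
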